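# Short proofs of Lukina's theorems on arboreal Cantor actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *Arboreal Cantor actions*, Lukina attaches a Cantor action of a countable group to an arboreal Galois representation. She shows that this action is wild when the representation has finite index in the automorphism group of the tree. She also shows that it is stable, with infinite discriminant group, for $(x+p)^d-p$ over unramified $p$-adic fields. We prove all three theorems directly from the definitions. The only arithmetic we use is Eisenstein's criterion and the standard description of unramified cyclotomic extensions. The second and third theorems come out in stronger forms.

## 1. Definitions and statements

Theorem numbers in [L1] refer to the version dated August 30, 2018.

### Actions on trees

Let $T$ be the rooted $d$-ary tree, $d\ge2$. Write $V_n$ for its $n$-th level and $T_w$ for the subtree consisting of a vertex $w$ and its descendants. Let $X$ be the Cantor set of infinite paths from the root. Two distinct paths are at distance $d^{-n}$, where $n$ is the last level on which they agree.

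Two automorphisms of $T$ agree on $V_n$ exactly when their uniform distance on $X$ is at most $d^{-n}$. So the uniform topology on $\operatorname{Aut}T$ is its usual profinite topology. In particular, $\operatorname{Aut}T$ is compact, and hence closed in $\operatorname{Homeo}(X)$.

Let a group $G$ act on $T$, transitively on every level. The action on $X$ is then minimal and isometric. Its *Ellis group* $E$ is the uniform closure of the image of $G$ in $\operatorname{Homeo}(X)$. By the preceding paragraph, $E$ is the compact group

$$
E=\{h\in\operatorname{Aut}T:\ \text{for every } n,\ \text{some } g\in G \text{ agrees with } h \text{ on } V_n\}. \tag{1}
$$

Fix a path $\mathbf v=(v_n)$, and let $G_n$ be the stabilizer of $v_n$ in $G$. For $n\ge m$ put

$$
C^m_n=\bigcap_{g\in G_m}gG_ng^{-1},\qquad C_n=C_n^0,\qquad \mathcal D^m=\varprojlim_{n\ge m}G_n/C^m_n .
$$

Thus $C_n$ is the kernel of the action on $V_n$. The groups $\mathcal D^m$ are the *discriminant groups*. For $k>m$, the inclusions $C^m_n\subseteq C^k_n$ induce homomorphisms $\psi_{m,k}\colon\mathcal D^m\to\mathcal D^k$. The action is *stable* if $\psi_{m,m+1}$ is an isomorphism for all large $m$, and *wild* otherwise. These are the definitions of [HL1, L1].

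### Arboreal representations

Let $K$ be a field, let $f\in K[x]$ have degree $d\ge2$, and let $\alpha\in K$. As in [L1], assume that $f^n(x)-\alpha$ is separable and irreducible for every iterate $f^n$. The sets $V_n=f^{-n}(\alpha)$ are the levels of a $d$-ary tree $T$ in which the parent of $y$ is $f(y)$.

Let $H$ be the image of $\operatorname{Gal}(K^{\rm sep}/K)$ in $\operatorname{Aut}T$. It is closed, being a continuous image of a compact group. It induces on $V_n$ the transitive group $H_n=\operatorname{Gal}(K(V_n)/K)$.

Call an action of a countable group on $T$ a *model* if it induces exactly $H_n$ on $V_n$ for every $n$.

**Theorem A** (cf. [L1, Theorem 1.7]). *A model exists, and the Ellis group of every model $G$ is $H$. For every path $\mathbf v$, the subgroups $G_n$ form a descending chain with $[G:G_n]=d^n$. There is a homeomorphism*
$$\phi\colon\varprojlim G/G_n\longrightarrow X$$
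*that sends the sequence of identity cosets to $\mathbf v$ and is equivariant for the Ellis group.*

**Theorem B** (cf. [L1, Theorem 1.8]). *Suppose that $H$ has finite index in $\operatorname{Aut}T$. Then for every model, every path and every $m\ge0$, the kernel of $\psi_{m,m+1}$ is infinite. In particular, the action is wild.*

**Theorem C** (cf. [L1, Theorem 1.9]). *Let $K$ be a nonarchimedean local field with residue field $\mathbb F_q$ and uniformizer $\varpi$. Let $d\ge2$ be prime to $q$, and take*
$$f(x)=(x+\varpi)^d-\varpi,\qquad \alpha=0.$$
*Let $s_n$ be the order of $q$ modulo $d^n$. Then $(s_n)$ is nondecreasing and unbounded, and all iterates of $f$ are separable and irreducible. There are a model with group*
$$G=BS(1,q)=\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle$$
*and a path $\mathbf v$ for which the following hold.*

1. *$G_n=\langle\tau^{d^n},\sigma\rangle$ and $C_n=\langle\tau^{d^n},\sigma^{s_n}\rangle$.*
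2. *$H_n\cong G/C_n=\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q,\ \tau^{d^n}=1,\ \sigma^{s_n}=1\rangle$.*
3. *Every $\mathcal D^m$ is isomorphic to the Cantor group $\varprojlim\mathbb Z/s_n\mathbb Z$, and every $\psi_{m,k}$ is an isomorphism. In particular, the action is stable.*

Lukina's third theorem is the case in which $K/\mathbb Q_p$ is finite and unramified, $\varpi=p$, and $p,d$ are distinct odd primes. It asserts the formulas with $\tau^{c_nd^n}$ in place of $\tau^{d^n}$, for some integers $c_n$. Theorem C gives it with $c_n=1$.

## 2. Earlier proofs and what is new

**Theorem A.** The proof in [L1] chooses a countable dense subgroup of $H$. It then identifies the Ellis group through a chain of normal subgroups, using a theorem of Dyer, Hurder and Lukina [DHL]. We keep the first step and replace the second by (1).

**Theorem B.** The proof in [L1] shows that $H$ is open and finds an infinite iterated wreath product inside it. It deduces that the action of $H$ is not locally quasi-analytic. It then invokes the equivalence between stability and local quasi-analyticity [HL1, Proposition 7.4].

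Later work gives finer forms of wildness for iterated wreath products [ABLN, Theorem 1.6], and for groups containing them, by way of non-Hausdorff elements ([L2, Theorem 1.10] with [HL2, Theorem 1.7]). The shortest route I know how to assemble from the literature has three steps: $H$ is weakly branch, weakly branch actions are not locally quasi-analytic, and the equivalence in [HL1] applies.

Our proof exhibits the kernel elements directly. It uses neither openness, wreath products, quasi-analyticity nor the equivalence theorem.

**Theorem C.** The proof in [L1] uses auxiliary tame extensions and presentations of their Galois groups, Dudkin's classification of the finite-index subgroups of $BS(1,q)$ [D], and an appendix on normality. It computes all the cores $C^m_n$ and then compares their inverse limits.

Once the action has been identified, stability also follows from either of two later general theorems. One concerns chains defined by a self-embedding [HLvL], here $\sigma\mapsto\sigma$, $\tau\mapsto\tau^d$. The other concerns topologically Noetherian groups [HL3, Proposition 4.4]. Neither identifies the Galois groups or the chain.

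Our proof uses none of these tools. A degree count gives $H_n$, one normal form gives $G_n$ and $C_n$, and stability amounts to cancelling $d^m$ in the $d$-adic integers. The cores $C_n^m$ with $m>0$ are never computed.

**Contribution and credit.** What is new is the shorter, self-contained derivation, together with the stronger statements of Theorems B and C. It also corrects the value of $c_n$ used in the proof in [L1]; see Remark 1.

The ingredients are standard. The subgroup used for Theorem B is a rigid vertex stabilizer, and intersecting one with a finite-index subgroup is a familiar step in the theory of branch groups [BGS]. The affine description of Galois groups of radical extensions is classical, as are the affine action and normal form of $BS(1,q)$. The lemma below is the tree form of facts in [DHL] and [HL2, §2], and we prove it from scratch.

## 3. Discriminant groups are groups of restrictions

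Let $G$ act on $T$, transitively on every level, and let $E_{\mathbf v}$ be the stabilizer of $\mathbf v$ in the Ellis group.

**Lemma.** *The group $\mathcal D^m$ is naturally the group of restrictions to $T_{v_m}$ of the elements of $E_{\mathbf v}$. Under this identification, $\psi_{m,k}$ is restriction from $T_{v_m}$ to $T_{v_k}$.*

*Proof.* For $n\ge m$ put $W_n=V_n\cap T_{v_m}$. An element of $G$ carrying $v_n$ into $W_n$ fixes $v_m$, so $G_m$ is transitive on $W_n$. Hence $C^m_n$ is the pointwise stabilizer of $W_n$, and $G_n/C^m_n$ is the group induced by $G_n$ on $W_n$.

Passing to the inverse limit, $\mathcal D^m$ is the topological group of those $\gamma\in\operatorname{Aut}T_{v_m}$ that agree on each $W_n$ with some $g_n\in G_n$. The map $\psi_{m,k}$ keeps the representatives $g_n$, so it is restriction.

Given such a $\gamma$, any subsequential limit of the $g_n$ in the compact group $E$ fixes $\mathbf v$ and restricts to $\gamma$. Conversely, by (1), an element of $E_{\mathbf v}$ agrees on each $V_n$ with some $g_n\in G$, and this $g_n$ fixes $v_n$. ∎

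## 4. Proofs of the theorems

### Proof of Theorem A

For every $n$, choose a lift to $H$ of each element of the finite group $H_n$. These lifts generate a countable group, which is a model. For any model $G$, formula (1) says that $E$ is the closure of $H$, so $E=H$.

An element fixing $v_{n+1}$ fixes $v_n$, so $G_{n+1}\subseteq G_n$. The orbit maps
$$G/G_n\to V_n,\qquad gG_n\mapsto gv_n,$$
are $G$-equivariant bijections compatible with the projections between levels. Thus $[G:G_n]=d^n$, and their inverse limit is a homeomorphism $\phi$ taking the identity cosets to $\mathbf v$.

An element $h\in E$ acts on $G/G_n$, by continuous extension, as any $g\in G$ that agrees with $h$ on $V_n$. So $\phi$ is $E$-equivariant. ∎

### Proof of Theorem B

Let $w\ne v_{m+1}$ be a child of $v_m$, and let $R$ be the group of automorphisms of $T$ fixing every vertex outside $T_w$. Since $R\cong\operatorname{Aut}T_w$ is infinite and $[R:R\cap H]\le[\operatorname{Aut}T:H]$, the group $R\cap H$ is infinite.

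Its elements fix $\mathbf v$, have distinct restrictions to $T_{v_m}$, and act trivially on $T_{v_{m+1}}$. As $E=H$, the Lemma shows that they give infinitely many elements of $\ker\psi_{m,m+1}$. ∎

### Proof of Theorem C

We use the following textbook fact [S, Chapter IV, §4]. If $\zeta$ is a root of unity of order prime to $q$, then $K(\zeta)/K$ is unramified, and its Galois group is generated by $\zeta\mapsto\zeta^q$.

The assertions about $(s_n)$ hold because $s_n\mid s_{n+1}$ and $q^{s_n}>d^n$.

**Coordinates.** We have $f^n(x)=(x+\varpi)^{d^n}-\varpi$. Choose elements $\pi_n$ with $\pi_0=\varpi$ and $\pi_{n+1}^d=\pi_n$. Choose primitive $d^n$-th roots of unity $\zeta_n$ with $\zeta_{n+1}^d=\zeta_n$. The roots of $f^n$ are the $d^n$ distinct elements
$$\zeta_n^a\pi_n-\varpi,\qquad a\in\mathbb Z/d^n\mathbb Z.$$
Label each root by its exponent $a$. The parent map $f\colon V_{n+1}\to V_n$ becomes reduction modulo $d^n$, so $X=\mathbb Z_d:=\varprojlim\mathbb Z/d^n\mathbb Z$. Take $\mathbf v=0$.

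**The Galois groups.** The extension $K(\zeta_n)/K$ is unramified of degree $s_n$, so $z^{d^n}-\varpi$ is Eisenstein over $K(\zeta_n)$. Thus $f^n$ is irreducible, and its splitting field $K(\zeta_n,\pi_n)$ has degree $d^ns_n$ over $K$.

Each element of $H_n$ sends $\zeta_n$ to some $\zeta_n^{q^j}$ and $\pi_n$ to some $\zeta_n^b\pi_n$. It therefore acts on $V_n$ by $a\mapsto q^ja+b$. There are only $d^ns_n=|H_n|$ such maps, and $H_n$ acts faithfully. Hence

$$
H_n=\{a\mapsto q^ja+b:\ j\in\mathbb Z,\ b\in\mathbb Z/d^n\mathbb Z\}. \tag{2}
$$

The tree automorphisms $\sigma(a)=qa$ and $\tau(a)=a+1$ satisfy $\sigma\tau\sigma^{-1}=\tau^q$. They define an action of $G=BS(1,q)$, which is a model by (2).

**Parts 1 and 2.** The relations $\sigma\tau^k=\tau^{qk}\sigma$ and $\tau^k\sigma^{-1}=\sigma^{-1}\tau^{qk}$ move $\sigma$ to the right and $\sigma^{-1}$ to the left. So every $g\in G$ has the form
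$$g=\sigma^{-i}\tau^k\sigma^j,\qquad i,j\ge0,\quad k\in\mathbb Z.$$
Replacing $(i,k,j)$ by $(i+1,qk,j+1)$ does not change $g$, so we may assume that $s_n\mid i$. Then $g$ acts on $V_n$ by $a\mapsto q^ja+k$.

This map fixes $0$ if and only if $d^n\mid k$. It is the identity if and only if, in addition, $s_n\mid j$. Hence $G_n\subseteq\langle\tau^{d^n},\sigma\rangle$ and $C_n\subseteq\langle\tau^{d^n},\sigma^{s_n}\rangle$. The reverse inclusions are immediate, which proves part 1.

Since $C_n$ is the kernel of the surjection $G\to H_n$, it is normal, and so it is also the normal closure of its two generators. This proves part 2.

**Part 3.** By (1) and (2), $E_{\mathbf v}$ consists of the multiplications $a\mapsto ua$ of $\mathbb Z_d$, where $u$ ranges over
$$Q=\varprojlim\,\langle q \bmod d^n\rangle\cong\varprojlim\mathbb Z/s_n\mathbb Z.$$
This is an infinite metrizable profinite group, hence a Cantor group.

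The paths through $v_m$ form the set $d^m\mathbb Z_d$. The restriction of $a\mapsto ua$ to this set determines $u$, because $ud^m$ modulo $d^{m+n}$ determines $u$ modulo $d^n$. By the Lemma, restriction is therefore an isomorphism $Q\to\mathcal D^m$ for every $m$. Under these isomorphisms, each $\psi_{m,k}$ is the identity of $Q$. ∎

## 5. Remarks

**1. The integers $c_n$.** The proof in the cited version of [L1] takes $c_n=(q^{s_n}-1)/d^n$. This number is even, since $q$ and $d$ are odd there. The surjection $BS(1,q)\to\mathbb Z/2\mathbb Z$ given by $\tau\mapsto1$, $\sigma\mapsto0$ then kills $\langle\tau^{c_nd^n},\sigma\rangle$. That subgroup therefore cannot be a vertex stabilizer, whose index $d^n$ is odd. The statement in [L1] is unaffected, since it only asserts that suitable $c_n$ exist.

**2. The same polynomial over $\mathbb Q$.** The introduction of [L1] asks for the asymptotic discriminant of $(x+p)^d-p$ over $\mathbb Q$, with $\alpha=0$. Our argument gives it for every $d\ge2$ and every prime $p\nmid d$.

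The prime $p$ is unramified in $\mathbb Q(\zeta_n)$, so $z^{d^n}-p$ is Eisenstein at any prime above $p$. Since $\operatorname{Gal}(\mathbb Q(\zeta_n)/\mathbb Q)=(\mathbb Z/d^n\mathbb Z)^\times$, the count leading to (2) shows that $H_n$ is the full affine group of $\mathbb Z/d^n\mathbb Z$. The proof of part 3 then applies to any model, with $Q=\mathbb Z_d^\times$. So every $\mathcal D^m$ is isomorphic to $\mathbb Z_d^\times$, and every $\psi_{m,k}$ is an isomorphism.

## References

[ABLN] J. Álvarez López, R. Barral Lijó, O. Lukina and H. Nozawa, *Wild Cantor actions*, J. Math. Soc. Japan 74 (2022); arXiv:2010.00498.

[BGS] L. Bartholdi, R. Grigorchuk and Z. Šunić, *Branch groups*, Handbook of Algebra, vol. 3, North-Holland, 2003.

[D] F. A. Dudkin, *Subgroups of finite index in Baumslag–Solitar groups*, Algebra and Logic 49 (2010).

[DHL] J. Dyer, S. Hurder and O. Lukina, *The discriminant invariant of Cantor group actions*, Topology Appl. 208 (2016).

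[HL1] S. Hurder and O. Lukina, *Wild solenoids*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1702.03032.

[HL2] S. Hurder and O. Lukina, *Limit group invariants for non-free Cantor actions*, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1904.11072.

[HL3] S. Hurder and O. Lukina, *The prime spectrum of solenoidal manifolds*, arXiv:2103.06825.

[HLvL] S. Hurder, O. Lukina and W. van Limbeek, *Cantor dynamics of renormalizable groups*, Groups Geom. Dyn. 15 (2021), 1449–1487.

[L1] O. Lukina, *Arboreal Cantor actions*, J. London Math. Soc. 99 (2019); arXiv:1801.01440.

[L2] O. Lukina, *Galois groups and Cantor actions*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1809.08475.

[S] J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.
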